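# The bipartite Ramsey number of the quadrilateral is $k^2+\Theta(k)$ for prime powers $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b_k(2)$ be the $k$-colour bipartite Ramsey number of $C_4$. The best known bounds for prime powers $k\ge5$ were $k^2+1\le b_k(2)\le k^2+k-2$. We prove that
$$k^2+\Omega(k)\le b_k(2)\le k^2+k-\Omega(k^{2/3}).$$
The upper bound comes from a new inequality for Zarankiewicz numbers. This inequality also gives new infinite families of exact values and settles a conjecture of Dybizbański, Dzido and Radziszowski.

## 1. Introduction

Let $z(n)$ be the maximum number of edges of a $C_4$-free subgraph of $K_{n,n}$. Let $b_k(2)$ be the least $n$ such that every $k$-colouring of the edges of $K_{n,n}$ contains a monochromatic $C_4$.

### Previous results

The known values are $b_2(2)=5$ [2], $b_3(2)=11$ [7] and $b_4(2)=19$ [5, 12]. Dybizbański, Dzido and Radziszowski [5] proved
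$$b_k(2)\ge k^2+1\quad(k\text{ a prime power}),\qquad b_k(2)\le k^2+k-2\quad(k\ge5).$$
Their lower bound adapts a construction from [9]; see also [8]. To my knowledge neither bound has been improved, and they are the bounds quoted in [6].

Reiman [11] proved that
$$z(n)\le R(n):=\tfrac n2\bigl(1+\sqrt{4n-3}\bigr),$$
with equality for projective planes. For prime powers $q$, the values $z(q^2+q+1-h)$ with $h\le3$ were determined in [5]. They also follow from work of Damásdi, Héger and Szőnyi [4]. The case $h=4$ is Conjecture 5 of [5], where it is verified for $q\le4$. Afzaly and McKay computed $z(n)$ for $n\le31$ (see [3, Table 3]), which covers $q=5$.

### New results

**Theorem 1.**

(a) For every sufficiently large prime power $k$,
$$b_k(2)\ge k^2+10^{-9}k.$$

(b) For every integer $k\ge7$,
$$b_k(2)\le k^2+k+1-\max\bigl\{4,\lfloor (k/2)^{2/3}\rfloor\bigr\}.$$

Thus $b_k(2)-k^2$ has order exactly $k$ for prime powers. The constant in (a) is not optimised.

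**Theorem 2.** Let $h\ge4$ and $q\ge\max\{7,(h-2)(\sqrt{4h-3}-1)\}$ be integers. Then
$$z(q^2+q+1-h)\le(q+1)(q^2+q+1-2h)+R(h).$$

**Corollary 3.** Let $q$ be a prime power.

1. $z(q^2+q-3)=q^3+2q^2-6q+2$ for $q\ge7$. Together with the known small cases, this proves Conjecture 5 of [5].
2. $z(q^2+q-4)=q^3+2q^2-8q+3$ for $q\ge11$.
3. $z(q^2+q-5)=q^3+2q^2-10q+5$ for $q\ge16$.
4. If $q=m^e\ne16$ with integers $m\ge2$ and $e\ge4$, and $h=m^2+m+1$, then
$$z(q^2+q+1-h)=(q+1)(q^2+q+1-2h)+(m+1)h.$$

## 2. Proof of Theorem 1(a)

We use the standard consequence of Hall's theorem that a bipartite graph with parts of size $N$ and minimum degree at least $N/2$ has a perfect matching. We also use the following result, which builds on work of Bowditch and Dukes.

**Theorem A** (Barber, Kühn, Lo, Osthus and Taylor [1, Theorem 1.2(i)]). Let $r$ be sufficiently large, and consider a tripartite graph with three parts of size $r$. Suppose that each vertex has equally many neighbours in the two other parts, and at least $0.97r$ in each. Then the edges can be partitioned into triangles.

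We place *pebbles* on points and *rulers* on lines of $PG(2,k)$ at each of $k$ *times*. At each time, distinct pebbles will occupy distinct points and distinct rulers will occupy distinct lines. A ruler *meets* a pebble if they are incident at some time.

Suppose that every ruler meets every pebble. Colour each ruler–pebble pair by a time at which they are incident. There is no monochromatic $C_4$, since two points lie on only one line. It therefore suffices to find such an arrangement with at least $k^2+10^{-9}k$ pebbles and at least that many rulers.

Pebbles will move only along the sides of a fixed triangle. All rulers except one family are described directly. The last family is obtained by a Latin-square completion argument.

Throughout this section $\varepsilon=10^{-4}$, $k$ is a large prime power, and all $o(\cdot)$ terms are uniform as $k\to\infty$.

### 2.1 Coordinates

**Lemma 4.** There are an abelian group $\Gamma$ of order $k$, an automorphism $\psi$ of $\Gamma$, and a homomorphism $\theta:\Gamma\to\mathbb R/\mathbb Z$ such that:

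- $1+\psi$ and $1+\psi^2$ are automorphisms;
- the kernel of $1+\psi+\psi^2$ has at most three elements;
- $|\theta(\Gamma)|\to\infty$ as $k\to\infty$.

*Proof.* For odd $k$, take $\Gamma=\mathbb Z_k$, $\psi=1$ and $\theta(x)=x/k$.

For even $k$, write $k=2^{3m}k_0$ with $k_0\in\{8,16,32\}$. Let $\Gamma$ be the additive group of the ring
$$\bigl((\mathbb Z/2^m\mathbb Z)[\xi]/(\xi^3+\xi+1)\bigr)\times\mathbb F_{k_0}.$$
Let $\psi$ be multiplication by $(\xi,\zeta)$, where $\zeta$ is a primitive element of $\mathbb F_{k_0}$. The first factor is a local ring with residue field $\mathbb F_8$, so $\psi$, $1+\psi$, $1+\psi^2$ and $1+\psi+\psi^2$ are all units. Let $\theta$ be the constant coefficient of the first component, divided by $2^m$. ∎

Put $\varphi=\psi^{-1}$. It has the same two algebraic properties as $\psi$. Let $\|x\|$ be the distance from $\theta(x)$ to $0$ in $\mathbb R/\mathbb Z$. The preimage under $\theta$ of an arc of length $\lambda$ has $(\lambda+o(1))k$ elements.

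List the nonzero elements $x_1,\dots,x_{k-1}$ of $\Gamma$ in nondecreasing order of $\theta(x_i)\in[0,1)$. Then $\theta(x_i)=i/(k-1)+o(1)$. Fix a primitive element $\omega$ of $\mathbb F_k$, and define a bijection $x\mapsto\bar x$ from $\Gamma$ to $\mathbb F_k$ by $\bar0=0$ and $\bar x_i=\omega^i$.

For $d,j\in\Gamma$, let $L(d,j)$ be the line $y=\bar dx+\bar j$. We call $d$ its *slope* and $j$ its *intercept*. For $u\ne0$, put $p_u=(-1/\bar u,0)$.

We have $p_u\in L(d,j)$ exactly when $\bar d=\bar u\bar j$. Multiplication adds exponents modulo $k-1$, so there is $\eta=o(1)$, with $\eta\le\varepsilon$, such that
$$d\ne0,\quad p_u\in L(d,j)\quad\Longrightarrow\quad\|d-u-j\|\le\eta. \tag{1}$$

Put $a=\lfloor\varepsilon^2k/4\rfloor$. There is a set $G\subseteq\Gamma\setminus\{0\}$ of size $a$ such that
$$\|g\|\le\varepsilon,\qquad\|\psi g\|\le\varepsilon,\qquad(2+\psi)g\notin G\qquad\text{for all }g\in G. \tag{2}$$
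To see this, divide $(\mathbb R/\mathbb Z)^2$ into $\varepsilon^{-2}$ equal squares. One square contains $(\theta(x),\theta(\psi x))$ for at least $\varepsilon^2k$ elements $x$. Taking differences gives at least $\varepsilon^2k-1$ nonzero elements satisfying the first two conditions. On these elements, join $g$ to $(2+\psi)g$ whenever both are present. This graph has no loops, since $1+\psi$ is injective, and has average degree at most $2$. It therefore has an independent set containing at least a third of its vertices, and we choose $G$ inside that set.

Fix $w\in G$ and $s\in\Gamma$ with $\|s\|\ge1/3$. Define two permutations of $\Gamma$ by
$$\alpha_u=(1+\varphi)u,\qquad\beta_u=u+s.$$
Let $U$ be the set of $u\in\Gamma$ for which all five numbers
$$\|u\|,\quad\|u+s\|,\quad\|\varphi u\|,\quad\|\varphi u-s\|,\quad\|(1+\varphi^2)u-\varphi s\| \tag{3}$$
exceed $5\varepsilon$. Then $|U|\ge(1-51\varepsilon)k$. Also $0,w\notin U$, and $\alpha_u\ne\beta_u$ for $u\in U$.

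Finally, choose $T\subseteq\Gamma$ of size $\lceil52\varepsilon k\rceil$ such that
$$\|\tau\|\le1/10,\qquad\|\varphi(s-\tau)\|>2\varepsilon\qquad\text{for all }\tau\in T. \tag{4}$$
There are at least $(1/5-4\varepsilon-o(1))k$ elements to choose from.

### 2.2 The pebbles

The set of times is $\Gamma$. Let $\infty$ denote the point at infinity of the vertical lines. There are four kinds of pebbles.

- **Fixed pebbles.** One pebble stays at each affine point off the two axes.
- **Infinite pebbles.** For each $\sigma\in\Gamma\setminus(-\psi G)$, a pebble is at the infinite point of slope $\sigma-\psi t$ at time $t$.
- **$y$-pebbles.** For each $\tau\in T$, a pebble is at $(0,\bar j)$ at time $\tau+\psi j$, for every $j\ne0$. At time $\tau$ it is at $\infty$.
- **$x$-pebbles.** For each $u\in U$, a pebble is at the origin at time $\alpha_u$, at $p_w$ at time $\beta_u$, and at $p_u$ at all other times.

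No two pebbles occupy the same point at the same time. Their number is
$$(k-1)^2+(k-a)+|T|+|U|\ge k^2+1-a+\varepsilon k>k^2+a. \tag{5}$$

### 2.3 Turning and vertical rulers

There are two kinds of *turning rulers*.

- **Ordinary.** For each $(j,g)\in\Gamma\times G$, a ruler is on $L(t+j+g,\,j)$ at time $t$. There is one exception: when $j=0$ and $t=-g$, it is on the $y$-axis instead of the $x$-axis.
- **Extra.** For each $g\in G$, a ruler is on $L(t+(1+\psi)g,\,-g)$ at time $t$.

If a turning ruler is on $L(d,j)$ at time $t$, then $d-t-j$ equals $g$ in the ordinary case and $(2+\psi)g$ in the extra case. By (2), turning rulers never collide, and $\|d-t-j\|\le3\varepsilon$.

**Lemma 5.** Suppose that $d\ne0$, $\|d-t-j\|\le3\varepsilon$ and $u\in U$. If $t\in\{\alpha_u,\beta_u\}$, then $p_u\notin L(d,j)$. If $t=\beta_u$, then $p_w\notin L(d,j)$.

*Proof.* If $p_v\in L(d,j)$, then $\|t-v\|\le4\varepsilon$ by (1). But $\alpha_u-u=\varphi u$, $\beta_u-u=s$ and $\beta_u-w=u+s-w$ all have norm greater than $4\varepsilon$. ∎

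**Lemma 6.** Every turning ruler meets every pebble.

*Proof.* First suppose that the ruler has intercept $j\ne0$. It runs through all nonvertical lines through $(0,\bar j)$, so it meets all fixed pebbles and all $y$-pebbles. For $u\in U$ it passes through $p_u$ at some time, with nonzero slope. By Lemma 5, pebble $u$ is there at that time. The ruler's slope has the form $t+c$. The equation $t+c=\sigma-\psi t$ has a unique solution $t$, so the ruler meets every infinite pebble $\sigma$.

Now consider the ordinary ruler $(0,g)$. It runs through all lines through the origin except the $x$-axis, so it meets all fixed pebbles. It meets each $x$-pebble at the origin, and all $y$-pebbles at time $-g$. The argument for infinite pebbles fails only if the solution is $t=-g$. That would mean $\sigma=-\psi g$, which we excluded. ∎

Next we construct $k-2$ *vertical rulers*. For $u\ne0$ let $V_u$ be the vertical line through $p_u$, and let $V_0$ be the line at infinity. No turning ruler uses any of these lines.

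The permutations $\alpha$ and $\beta$ agree only at $\psi s$, and neither $\psi s$ nor $0$ lies in $U$. Let $\beta^*$ be $\beta$ with its values at these two elements exchanged. Then $\{(\alpha_u,u)\}$ and $\{(\beta^*_u,u)\}$ are disjoint perfect matchings of $\Gamma\times\Gamma$. By König's theorem, the complement of their union splits into $k-2$ perfect matchings.

Each of these matchings defines a ruler, which is on $V_u$ at the time matched to $u$. This ruler uses every $V_u$, so it meets all fixed and infinite pebbles. For $u\in U$ it uses $V_u$ at a time other than $\alpha_u,\beta_u$, so it meets all $x$-pebbles. It always contains $\infty$, so it meets all $y$-pebbles.

### 2.4 Sliding rulers

Put $r=k-a-1$.

**Proposition 7.** For each $d\in\Gamma$, one can add $r$ rulers that always have slope $d$, collide neither with each other nor with the earlier rulers, and meet every pebble.

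This completes the proof of Theorem 1(a), since the total number of rulers is then
$$(k+1)a+(k-2)+k(k-a-1)=k^2+a-2.$$
Together with (5), this gives $b_k(2)\ge k^2+a-1\ge k^2+10^{-9}k$.

*Proof of Proposition 7.* Fix $d$. A *cell* $(t,j)\in\Gamma\times\Gamma$ represents the line $L(d,j)$ at time $t$. We also regard cells as the edges of a complete bipartite graph between times and intercepts.

**Step 1: cells already in use.** Call $(t,j)$ *reserved* if $d-t-j\in G$. Each time and each intercept has exactly $a$ reserved cells. Every cell used by an ordinary turning ruler is reserved. The extra rulers use the *extra cells*
$$(d-(1+\psi)g,\,-g),\qquad g\in G.$$
These form a matching and are not reserved.

For $\tau\in T$, the *$\tau$-cells* are the $k-1$ cells $(\tau+\psi j,j)$ with $j\ne0$. A ruler using one of them meets the $y$-pebble $\tau$.

A $\tau$-cell is reserved exactly when $d-\tau-(1+\psi)j\in G$. So the number of reserved $\tau$-cells is $a-1$ if $d-\tau\in G$, and $a$ otherwise. The extra cell indexed by $g$ is a $\tau$-cell exactly when $g=d-\tau$. Hence, in both cases,
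$$\text{exactly }r\text{ of the }\tau\text{-cells are neither reserved nor extra.} \tag{6}$$

**Step 2: pairs.** Suppose that $d\ne0$. For $v\ne0$, define $j_v$ by $p_v\in L(d,j_v)$. The map $v\mapsto j_v$ permutes $\Gamma\setminus\{0\}$. For $u\in U$ put
$$A_u=(\alpha_u,j_u),\quad B_u=(\beta_u,j_u),\quad A'_u=(\alpha_u,0),\quad B'_u=(\beta_u,j_w).$$
These $4|U|$ cells are distinct. A ruler using $A_u$ or $B_u$ passes through $p_u$ while pebble $u$ is away. A ruler using $A'_u$ or $B'_u$ meets that pebble.

*Pair* $A_u$ with $B'_u$. If $A'_u$ is not reserved, pair $B_u$ with $A'_u$. Otherwise call $B_u$ *dead*. Call all the cells $A_u,B_u$ *outer*. If $d=0$, there are no paired, dead or outer cells.

We need four facts.

**(i)** *No paired or dead cell is reserved or extra.*

For $A_u$, $B_u$ and $B'_u$ this follows from Lemma 5. A paired cell $A'_u$ is not reserved by definition, and extra cells have nonzero intercept.

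**(ii)** *The two cells of a pair have different times and different intercepts, and are not $\tau$-cells for the same $\tau$.*

Only the last assertion needs proof. The cell $A'_u$ is never a $\tau$-cell. If $A_u$ and $B'_u$ are both $\tau$-cells, then
$$j_u-j_w=\varphi(\alpha_u-\beta_u)=\varphi^2u-\varphi s.$$
By (1), $\|j_u-j_w+u-w\|\le2\eta$. Hence $\|(1+\varphi^2)u-\varphi s\|\le3\varepsilon$, contrary to (3).

**(iii)** *Each time and each intercept has at most two outer cells. For each $\tau$, only $o(k)$ outer cells are $\tau$-cells.*

The first assertion is clear. If $A_u$ or $B_u$ is a $\tau$-cell, then (1) gives, respectively,
$$\|(1+\varphi+\varphi^2)u-\varphi\tau-d\|\le\eta\quad\text{or}\quad\|(1+\varphi)u+\varphi(s-\tau)-d\|\le\eta.$$
By Lemma 4, each inequality has $o(k)$ solutions $u$.

**(iv)** *No dead cell is a $\tau$-cell for any $\tau\in T$. The dead and extra cells together form a matching of size at most $2a$.*

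If $B_u$ is dead, then $d=\alpha_u+g$ for some $g\in G$. So there are at most $a$ dead cells, and they form a matching. By (1), $\|j_u-\varphi u\|\le2\varepsilon$. If $B_u$ were a $\tau$-cell, we would have $j_u-\varphi u=\varphi(s-\tau)$, contrary to (4). Moreover, (3) gives
$$\|j_u\|>3\varepsilon,\qquad\|d-\beta_u\|=\|\varphi u-s+g\|>4\varepsilon.$$
An extra cell $(t,j)$ has $\|j\|\le\varepsilon$ and $\|d-t\|\le2\varepsilon$, so it shares neither coordinate with $B_u$.

**Step 3: removing a perfect matching.** Call a cell *forbidden* if it is reserved, paired, or a $\tau$-cell for some $\tau\in T$. We extend the matching in (iv) to a perfect matching $M$ by adding only non-forbidden cells.

If $d\ne0$, we first deal with the intercepts $0$ and $j_w$. Each has at least $9\varepsilon k-a$ non-forbidden cells, as follows.

- The cells $(\alpha_u,0)$ with $\|u\|\le5\varepsilon$ are neither paired nor $\tau$-cells.
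- The cells $(t,j_w)$ with $\|t\|\le5\varepsilon$ or $\|t-s\|\le5\varepsilon$ are not paired, since $t-s\notin U$. By (4), all $\tau$-cells $(t,j_w)$ with $\tau\in T$ have $\theta(t)$ in a single arc of length $1/5$. As $\|s\|\ge1/3$, this arc misses one of the two ranges.

Since $9\varepsilon k-a>2a+1$, we can greedily extend the matching to cover both intercepts.

Every time, and every other intercept, has at most $a+|T|+4$ forbidden cells. For $d=0$ this bound holds for all times and intercepts. At least $k-2a-2$ vertices remain on each side, so Hall's theorem completes $M$.

Call a cell *free* if it is neither reserved nor in $M$. All paired cells are free. A *class* is the set of free cells with a given time, the set of free cells with a given intercept, or the set of free $\tau$-cells for a given $\tau$.

Every class has exactly $r$ cells, using (6) for the third kind. A cell lies in at most three classes, and two classes share at most one cell. By (ii), the two cells of a pair share no class. By (iii), each class contains $o(k)$ outer cells.

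**Step 4: labelling.** We label the free cells with $r$ labels so that no label is repeated in a class and paired cells have equal labels.

Make a list consisting of $a+1$ intercept classes, $a+1$ time classes and all the $\tau$-classes. If $d\ne0$, begin the list with the intercept classes of $0$ and $j_w$. The list has length $\ell\le53\varepsilon k$. Put $\mu=54\varepsilon k$.

We process the listed classes in order. Processing a class means labelling its unlabelled cells and giving their partners, if any, the same labels. Each pair consists of a cell in one of the first two classes and an outer cell in neither of them. So partners occur only in the first two rounds.

At every stage, each label is used at most $\ell+2\le\mu$ times. Each unprocessed class, listed or not, has at most $\ell+o(k)\le\mu$ labelled cells.

Consider the next class $C$ on the list. Its unlabelled cells and its missing labels are equal in number, and this number is at least $r-\mu>12\mu$. Say that a missing label is *blocked* at a cell if it already appears in a class containing that cell or its partner.

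- An unlabelled cell and its partner lie in at most six classes, all unprocessed. So at most $6\mu$ labels are blocked at that cell.
- A missing label appears in at most $3\mu$ classes, each meeting $C$ in at most one cell. In the first two rounds it appears in at most six classes, which contain $o(k)$ outer cells. So it is blocked at no more than $3\mu+o(k)\le6\mu$ cells of $C$.

By Hall's theorem, we can assign the missing labels bijectively to the unlabelled cells of $C$ with no blocked assignment. This creates no repetition in any class. Thus the whole list can be processed.

There remain $r$ unprocessed times and $r$ unprocessed intercepts. Form a tripartite graph on these and the $r$ labels. Join a time to an intercept if their cell is free and unlabelled. Join a time or an intercept to each label missing from its class.

A time or an intercept has as many unlabelled free cells as missing labels, and this number is at least $r-\mu$. A label used $\nu$ times appears in every processed class. It is therefore missing from exactly $k-\nu$ remaining times and exactly $k-\nu$ remaining intercepts, and $k-\nu\ge r-\mu$.

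Since $r-\mu\ge0.97r$, Theorem A gives a triangle decomposition. Each triangle assigns a label to a cell. This completes the labelling, because all $\tau$-classes were already fully labelled.

**Step 5: the rulers.** Each label occurs exactly once in every class. It defines a ruler, which is on $L(d,j)$ at time $t$ when $(t,j)$ has that label. There are no collisions, since these rulers use distinct free cells.

Each such ruler uses every line of slope $d$, so it meets all fixed pebbles. It always contains the infinite point of slope $d$, which every infinite pebble visits. It uses a $\tau$-cell for every $\tau\in T$, so it meets all $y$-pebbles.

It remains to check the $x$-pebbles. If $d=0$, the ruler meets all of them when it is on the $x$-axis. If $d\ne0$ and $u\in U$, the ruler uses some cell with intercept $j_u$. It meets pebble $u$ there unless that cell is $A_u$ or $B_u$. In that case the cell is free, hence not dead, and so it is paired. The ruler also uses its partner, $B'_u$ or $A'_u$, and meets pebble $u$ there. ∎

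## 3. Proof of Theorem 2

The proof combines Reiman's count of pairs, applied only to vertices of large degree, with a count of paths from a single vertex. Ma and Yang [10] use the latter count in a similar way for non-bipartite graphs.

Let $\rho>1$ satisfy $\rho^2+\rho+1=h$. Then $R(h)=h(\rho+1)$, and the hypothesis reads $q\ge\max\{7,2\rho(h-2)\}$. It implies
$$q\ge2h-1,\qquad q-1\ge\rho\bigl(h+\tfrac12\bigr). \tag{7}$$
For $h=4$, use $q\ge7$ and $\rho<1.31$. For $h=5$, use $q\ge10$ and $\rho<1.57$. For $h\ge6$, both inequalities follow from $q\ge2\rho(h-2)$ and $\rho>3/2$.

Put $n=q^2+q+1-h$, $\kappa=q+1-h$ and $H=h(h-1)=h\rho(\rho+1)$. We use the identities
$$n=q^2+\kappa=(q+1)^2-(q+h),\qquad\kappa(q+h)=q(q+1)-H.$$

Suppose that a $C_4$-free bipartite graph with parts $P,P'$ of size $n$ has
$$(q+1)(n-h)+h(\rho+1)+\delta$$
edges, where $\delta>0$. Let $X$ be the set of vertices in $P$ of degree at least $q+1$, and put
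$$B=\sum_{p\in X}(\deg p-q-1),\qquad D=\sum_{p\in P\setminus X}(q-\deg p),\qquad K=hq-|P\setminus X|.$$
Define $X',B',D',K'$ in the same way for $P'$. The numbers $B,D,B',D'$ are nonnegative, and by symmetry we may assume that $B'\ge B$.

Put $\sigma=\delta+D-B$. Summing degrees on each side gives
$$K=h\rho+\sigma,\qquad|P'\setminus X'|=h(q-\rho)-\delta-D'+B'\le h(q-\rho)+B'. \tag{8}$$

**Two moments.** Write $x=|X|=\kappa(q+1)-q+K$. For $y\in P'$, put $t(y)=|N(y)\cap X|$ and $v(y)=t(y)-\kappa$. We have $\sum t=(q+1)x+B$. Since the graph is $C_4$-free, $\sum t(t-1)\le x(x-1)$. Hence
$$\sum_{P'}v=(q+1)K-H+B \tag{9}$$
and
$$\begin{aligned}\sum_{P'}v^2&\le x^2+qx+B-2\kappa\bigl((q+1)x+B\bigr)+\kappa^2n\\&=(K-q)^2-\kappa^2(q+h)+qx-(2\kappa-1)B\\&=K(K-q)+\kappa H-(2\kappa-1)B.\end{aligned}\tag{10}$$

**A preliminary bound.** We claim that $K<H$. Suppose otherwise, and put $\lambda=K/(q+1)>0$. Using $v^2\ge2\lambda v-\lambda^2$, together with (9), $n<(q+1)^2$ and $q+1\ge2h$, we get
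$$\sum_{P'}v^2>K^2-\frac{2KH}{q+1}\ge K^2-(h-1)K.$$
With (10), this gives $\kappa K<\kappa H$, a contradiction. It follows from (8) that
$$-B\le\sigma<h\rho^2. \tag{11}$$

The same argument on the other side gives $K'\le H-1$. Therefore
$$|X'|=n-hq+K'\le(q-1)^2-\bigl[(h-3)q-(h^2-2h-1)\bigr]\le(q-1)^2, \tag{12}$$
because by (7) the bracket is at least $(h-1)(h-4)\ge0$.

**Paths from one vertex.** For $y\in P'$, the sets $N(p)\setminus\{y\}$ with $p\in N(y)$ are disjoint. So
$$n-1\ge\sum_{p\in N(y)}(\deg p-1)\ge(q-1)\deg y+t(y)-\sum_{p\in N(y)\setminus X}(q-\deg p).$$
Since $n-1=(q-1)(q+1)+\kappa$, this says that
$$v(y)\le\sum_{p\in N(y)\setminus X}(q-\deg p)-(q-1)(\deg y-q-1).$$
Sum over $y\in X'$, noting that a vertex $p$ with $q-\deg p>0$ has at most $q-1$ neighbours. With $V=\sum_{X'}v$, we obtain $V\le(q-1)(D-B')$. Thus
$$\Lambda:=(q-1)\sigma-V\ge(q-1)(\delta+B'-B)>0. \tag{13}$$

**Conclusion.** By (8) and (9),
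$$\sum_{P'\setminus X'}v=h\rho(q-\rho)+2\sigma+B+\Lambda.$$
The inequality $v^2\ge2\rho v-\rho^2$ and (8) now give
$$\sum_{P'\setminus X'}v^2\ge h\rho^2(q-\rho)+4\rho\sigma+2\rho B+2\rho\Lambda-\rho^2B'.$$
By Cauchy–Schwarz and (12),
$$\sum_{X'}v^2\ge\frac{V^2}{(q-1)^2}\ge\sigma^2-\frac{2\sigma\Lambda}{q-1}.$$
On the other hand, substituting $K=h\rho+\sigma$ in (10) gives
$$\sum_{P'}v^2\le h\rho^2(q-\rho)+\sigma^2-(q-2h\rho)\sigma-(2\kappa-1)B.$$
Put $\gamma=q-2\rho(h-2)\ge0$. The last three displays imply
$$0\ge\gamma\sigma+(2\kappa-1+2\rho-\rho^2)B+\frac{2\Lambda}{q-1}\bigl((q-1)\rho-\sigma\bigr)-\rho^2(B'-B). \tag{14}$$

The coefficient of $B$ in the second term equals
$$\gamma+(q+1-2h)+\rho(2h-2-\rho)\ge\gamma.$$
Since $\sigma\ge-B$, the first two terms of (14) have nonnegative sum. By (11) and (7),
$$2\bigl((q-1)\rho-\sigma\bigr)\ge2\rho(q-1-h\rho)\ge\rho^2.$$
So by (13), the third term is at least $\rho^2(\delta+B'-B)$. Hence (14) gives $0\ge\rho^2\delta$, a contradiction. ∎

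## 4. Consequences of Theorem 2

*Proof of Corollary 3.* Delete from $PG(2,q)$ a set of $h$ points and $h$ lines with $I$ incidences among them. The remaining incidence graph is $C_4$-free and has $(q+1)(q^2+q+1-2h)+I$ edges. The hypothesis of Theorem 2 holds in each stated range, so it suffices to attain $I=\lfloor R(h)\rfloor$.

For $h=4,5,6$, we have $\lfloor R(h)\rfloor=9,12,16$ respectively. For $h=4,5$, take $h-1$ collinear points, one point off their line, and the $h$ lines they determine. This gives $I=3h-3$. For $h=6$, take the four vertices and six sides of a complete quadrangle, together with two diagonal points. This gives $I=16$. In part 4, take a subplane of order $m$, for which $I=(m+1)h=R(h)$. ∎

*Proof of Theorem 1(b).* Apply Theorem 2 with $q=k$ and $n=k^2+k+1-h$. Since $k(k+1)=n+h-1$,
$$k\,z(n)\le n^2-n-h(h-1)+k\lfloor R(h)\rfloor.$$
Thus $b_k(2)\le n$ whenever Theorem 2 applies and $k\lfloor R(h)\rfloor<n+h(h-1)$.

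For $h=4$, this inequality is $9k<k^2+k+9$, which holds for $k\ge7$. This proves the claim for $k<16$.

For $k\ge16$, take $h=\lfloor(k/2)^{2/3}\rfloor\ge4$. With $\rho$ as in Section 3,
$$R(h)\le2h\rho<2h^{3/2}\le k.$$
So Theorem 2 applies, and $kR(h)<k^2<n$. ∎

**Remark.** The exponent $2/3$ cannot be improved for all $k$ by counting the edges of one colour. If $k=m^3$ is a prime power, deleting a subplane of order $m$ shows that $k\,z(n)>n^2$ for $n=k^2+k-m^2-m$. The value of $b_5(2)$ remains open, as does the limiting behaviour of $(b_k(2)-k^2)/k$ along prime powers.
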